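\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MC}{$\varphi$-\textsc{MaxCoverage}}

\title{\bfseries Tight Approximation of Concave Coverage:\\ Arbitrary Growth and Bounded Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \MC{} problem one selects $k$ sets from a given family, and an element lying in $j$ selected sets is worth $\ph(j)$, where $\ph$ is concave and nondecreasing. Barman, Fawzi and Ferm\'e approximated this problem within the Poisson concavity ratio $\alpha_\ph$, and proved this optimal when $\ph(n)=o(n)$. We show that beating $\alpha_\ph$ is NP-hard with no assumption on growth, which answers a question of theirs.

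We then determine how far one can go beyond $\alpha_\ph$ when every element lies in at most $f$ sets. For every nonlinear $\ph$ and all large $f$, a semidefinite program beats the linear program used in earlier work, and under the Unique Games Conjecture the optimal ratio is $\alpha_\ph+\Theta(1/f)$. For maximum coverage, and for its mixtures with the linear function, we find the optimal ratio exactly for all large $f$. In the case of maximum coverage it is $1-(1-\frac1{f-1})^f$. This improves the ratio $1-(1-\frac1f)^f$ of Ageev and Sviridenko and matches a hardness result of Anand and Lee.
\end{abstract}

\section{Introduction}

Maximum coverage asks for $k$ of the sets $T_1,\dots,T_m\subseteq[n]$ with the largest union. Its approximation threshold is $1-e^{-1}$~\cite{Feige}. In voting and in resource allocation, covering an element again brings a further, smaller benefit. This is modelled by a function $\ph:\mathbb N\to\mathbb R_+$, which throughout the paper is nondecreasing, concave, and normalized by $\ph(0)=0$ and $\ph(1)=1$. We extend it linearly between integers. Given weights $w_a>0$, the \MC{} problem is to maximize
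\[
C^\ph(S):=\sum_{a\in[n]}w_a\,\ph(|S|_a),\qquad |S|_a:=|\{i\in S:a\in T_i\}|,
\]
over $S\subseteq[m]$ of size $k$. The problem is trivial for $\ph(j)=j$, and we call every other $\ph$ \emph{nonlinear}.

Barman, Fawzi and Ferm\'e~\cite{BFF} gave a polynomial-time algorithm whose guarantee is the \emph{Poisson concavity ratio}
\[
\alpha_\ph:=\min_{x\in\mathbb N^*}\frac{\E[\ph(\Poi(x))]}{\ph(x)},
\]
and proved a matching NP-hardness result when $\ph(n)=o(n)$. They asked whether this hypothesis is needed. Their test case was
\[
\ph_\gamma(j):=\gamma\min\{j,1\}+(1-\gamma)j,\qquad \gamma\in(0,1],
\]
for which $\alpha_{\ph_\gamma}=1-\gamma/e$ and only $\gamma=1$ (maximum coverage) is covered by their theorem. Our first result removes the hypothesis.

\begin{theo}\label{th:all}
For every nonlinear $\ph$ and every $\eps>0$, it is NP-hard to approximate \MC{} within a factor greater than $\alpha_\ph+\eps$, even with unit weights.
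\end{theo}

Our second result sharpens both the algorithm and the hardness bound. An instance has \emph{frequency $f$} if each element lies in at most $f$ sets. On such instances the linear program of~\cite{BFF} has integrality gap
\[
\alpha_{\ph,f}:=\min_{x\in[f]}\frac{\E[\ph(\Bin(f,x/f))]}{\ph(x)}\ \geq\ \alpha_\ph .
\]
It is natural to guess that this binomial ratio is the threshold for large $f$. We show that it never is. For an integer $1\le x\le f-2$, put
\[
\beta_{\ph,f}(x):=\frac{\E\big[\ph\big(\Bin(f,\frac{x}{f-1})\big)\big]}{(1-\theta)\ph(x)+\theta\ph(f)},\qquad \theta:=\frac{x}{(f-1)(f-x)} .
\]

\begin{theo}\label{th:freq}
For every nonlinear $\ph$ there are constants $c,C,f_0>0$ such that the following holds for \MC{} with any fixed frequency $f\ge f_0$, and for every $\eps>0$.
\begin{enumerate}[label=(\alph*)]
\item There is a randomized polynomial-time algorithm with expected ratio $\alpha_{\ph,f}+c/f$.
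\item Under the Unique Games Conjecture, it is NP-hard to exceed the ratio $\min_x\beta_{\ph,f}(x)+\eps$. Moreover, $\min_x\beta_{\ph,f}(x)\le\alpha_\ph+C/f$.
\item If $\ph=\ph_\gamma$, there is a randomized polynomial-time algorithm with expected ratio $\beta_{\ph,f}(1)-\eps$, so (b) is tight. For maximum coverage this ratio is
\[
1-\Big(1-\frac1{f-1}\Big)^f-\eps .
\]
\end{enumerate}
\end{theo}

\paragraph{Applications and related work}
The theorem of~\cite{BFF} generalizes tight bounds for multi-coverage~\cite{BFGG} and for approval-based voting~\cite{DMMS}, both of which concern sublinear $\ph$. Fahrbach, Liaee and Zadimoghaddam~\cite{FLZ} recently gave a faster algorithm with ratio $\alpha_\ph-\eps$ and computed $\alpha_\ph$ for further functions. In elections, frequency $f$ means that each voter approves at most $f$ candidates; see Section~\ref{sec:app}.

Maximum coverage with frequency $f$ is the Max $k$-Vertex Cover problem in hypergraphs of rank $f$. Ageev and Sviridenko~\cite{AS} obtained the ratio $1-(1-1/f)^f$ by pipage rounding, and we know of no earlier improvement for large $f$. For $f=2$, semidefinite programming gives about $0.929$, which is optimal under the Unique Games Conjecture~\cite{RT,Man19,AuSt}. For $f=3$ it is NP-hard to beat $7/8$~\cite{CKL}. The case of maximum coverage in Theorem~\ref{th:freq}(b) is due to Anand and Lee~\cite{AL}, and our proof of (b) extends their pairwise-independence argument to all $\ph$. The main new contribution in Theorem~\ref{th:freq} is the pair of algorithms. Table~\ref{tab} summarizes the comparison.

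\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
\hline
Question & Earlier work & This paper\\
\hline
NP-hardness of $\alpha_\ph+\eps$ & $\ph(n)=o(n)$~\cite{BFF} & every nonlinear $\ph$\\
Ratio for large frequency $f$ & $\alpha_{\ph,f}$ (algorithm of~\cite{BFF}) & $\alpha_{\ph,f}+\Omega(1/f)$\\
The same, for maximum coverage & $1-(1-\frac1f)^f$~\cite{AS} & $1-(1-\frac1{f-1})^f-\eps$ (optimal)\\
\quad leading term of the gain over $1-e^{-1}$ & $1/(2ef)$ & $3/(2ef)$\\
\hline
\end{tabular}
\caption{Guarantees for \MC. Optimality in the third row assumes the Unique Games Conjecture.}
\label{tab}
\end{table}

\paragraph{Remarks on the ratios}
That $\alpha_{\ph,f}$ is the integrality gap is routine, and we use it only for comparison. Pipage rounding attains it by Proposition~\ref{pr:hoeff}. For the converse, take one element for each $f$-subset of $[m]$, with $k=xm/f$ and $m\to\infty$.

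Our $f_0$ is very large and we do not estimate it. In part (c) it does not depend on $\gamma$. A proof of the Unique Games Conjecture has recently been announced~\cite{OAI}. Given that proof, part (b) is an unconditional NP-hardness result. Nothing else here depends on the conjecture.

\paragraph{Proof techniques and organization}
Section~\ref{sec:algo} contains the algorithms. The linear program is weakest when it claims that an element is always covered exactly $x$ times. A semidefinite solution can make this claim only if the sets containing the element are negatively correlated, and Gaussian rounding profits from such correlations. The solution can cancel them by selecting all $f$ sets with a small probability, but this wastes budget. For $\ph_\gamma$ we tune the rounding so that the two effects balance at a pairwise independent distribution. Most of the work is to show that this distribution is the exact worst case.

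Section~\ref{sec:hard} contains the hardness results. For Theorem~\ref{th:all} we follow the reduction of~\cite{Feige,DMMS,BFF}, and observe that the linear part of $\ph$ can be accounted for exactly and causes no error. Section~\ref{sec:app} gives applications, and the appendices collect elementary estimates.

\section{Approximation Algorithms for \texorpdfstring{\MC}{phi-MaxCoverage}}\label{sec:algo}

Fix $f$. On an instance of frequency $f$, the objective $C^\ph$ is a polynomial of degree at most $f$ in the indicator variables $x_1,\dots,x_m$ of $S$. We use the Lasserre hierarchy.

\begin{defi}[Relaxed program of level $\ell\ge f$]
Maximize $\tilde\E[C^\ph]$ over linear functionals $\tilde\E$ on polynomials of degree at most $2\ell$, taken modulo $x_i^2=x_i$, subject to
\[
\tilde\E[1]=1,\qquad \tilde\E[q^2]\ge0\quad(\deg q\le\ell),\qquad \tilde\E\Big[\Big(\sum_ix_i-k\Big)q\Big]=0\quad(\deg q<2\ell).
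\]
\end{defi}

We need the following standard facts; see~\cite{BRS,RT}. The program is a relaxation and is solvable in polynomial time for fixed $\ell$. On any $\ell$ variables, $\tilde\E$ is the expectation under a true distribution. With $p_i:=\tilde\E[x_i]$, the covariance matrix $\Gamma_{ij}:=\tilde\E[x_ix_j]-p_ip_j$ is positive semidefinite. Sampling $x_j\sim\Ber(p_j)$ and conditioning on the outcome gives a feasible solution of level $\ell-1$ whose average is $\tilde\E$. As usual, we ignore the numerical errors in solving the program and in sampling, which can be absorbed in $\eps$.

\paragraph{Rounding}
We use Gaussians to set the biases of independent coins, as in the RPR$^2$ method of Feige and Langberg~\cite{FL}. Below, $G$ is a standard Gaussian, and norms of functions on $\mathbb R$ refer to its law.

\begin{defi}
A \emph{scheme} consists of a number $\omega\in[0,1]$ and, for each $p\in[0,1]$, a number $b(p)\ge0$ and a smooth function $y_p:\mathbb R\to[0,1]$ with bounded derivatives. We require $\E[y_p(G)]=p$, $\ b(p)^2p(1-p)\le1$, and $\sup_pb(p)\|y_p'\|_2<\infty$. Given means $p_i$ and covariances $\Gamma_{ij}$, the scheme produces a random set $Z$ as follows.
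\begin{itemize}
\item With probability $1-\omega$, include each $i$ independently with probability $p_i$.
\item With probability $\omega$, sample jointly Gaussian standard variables $G_i$ with correlations $b(p_i)b(p_j)\Gamma_{ij}$ for $i\ne j$. Then include each $i$ independently with probability $y_{p_i}(G_i)$.
\end{itemize}
The scheme has \emph{local ratio} $\alpha$ if $\E[\ph(|Z|)]\ge\alpha\,\E[\ph(|X|)]$ whenever it is run on the means and covariances of a random subset $X\subseteq[f]$.
\end{defi}

The Gaussians exist because the matrix $(b(p_i)b(p_j)\Gamma_{ij})$ is positive semidefinite with diagonal at most $1$. We repeatedly use the Gaussian interpolation formula: if $u$ is smooth with bounded derivatives and the correlation matrix $\rho(t)$ of $(G_i)$ moves along a segment, then
\begin{equation}\label{eq:interp}
\frac{d}{dt}\E[u(G_1,G_2,\dots)]=\sum_{i<j}\frac{d\rho_{ij}}{dt}\,\E[\partial_i\partial_ju(G_1,G_2,\dots)].
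\end{equation}

The next statement handles the cardinality constraint. Its proof combines the restriction to heavy sets from~\cite{SF} with the conditioning of~\cite{BRS,RT}, as Manurangsi~\cite{Man19} did for graphs.

\begin{prop}\label{pr:global}
An efficiently computable scheme with local ratio $\alpha\le1$ gives, for every $\eps>0$, a randomized polynomial-time $(\alpha-2\eps)$-approximation for \MC{} with frequency $f$.
\end{prop}

\begin{proof}
If $k<2/\eps^2$, use exhaustive search. Otherwise we proceed in three steps.

\emph{Discarding sets.} If $m>k+\lceil fk/\eps\rceil$, keep only the $k+\lceil fk/\eps\rceil$ sets of largest weight $\sum_{a\in T_i}w_a$, and let $w^*$ be the least weight kept. Let $S$ consist of fewer than $k$ kept sets. The elements it covers weigh at most $\OPT$, and each lies in at most $f$ sets. So some kept set outside $S$ meets them in weight at most $\eps\OPT/k$, and adding this set gains at least $w^*-\eps\OPT/k$. Deleting a discarded set from any solution loses at most $w^*$. By deleting the discarded sets from an optimal solution and refilling it, we see that the new optimum is at least $(1-\eps)\OPT$. Now $m\le(2+f/\eps)k$.

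\emph{Conditioning.} Solve the program of level $T+f$, for a large constant $T$. Pick $t$ uniformly in $\{0,\dots,T-1\}$ and condition successively on $t$ uniformly random variables. Conditioning on $x_j$ lowers the expected value of $\Gamma_{ii}$ by $\Gamma_{ij}^2/\Gamma_{jj}\ge4\Gamma_{ij}^2$ (read as $0$ if $\Gamma_{jj}=0$). Since $\Gamma_{ii}\in[0,\frac14]$, the final solution satisfies $\E\sum_{i,j}\Gamma_{ij}^2\le m^2/(16T)$. Run the scheme on it. Applying the local ratio to each element, padded with indices of mean $0$ if necessary, gives $\E[C^\ph(Z)]\ge\alpha(1-\eps)\OPT$.

\emph{Correcting the size.} Given the conditioned solution, $\E|Z|=k$. By~\eqref{eq:interp}, the events $i\in Z$ and $j\in Z$ have covariance $O(|\Gamma_{ij}|)$ for $i\ne j$. Hence $\E(|Z|-k)^2\le k+O(m^2/\sqrt T)\le\eps^2k^2$ for a suitable $T$. If $|Z|\le k$, complete $Z$ arbitrarily. Otherwise return a uniformly random $k$-subset $S$ of $Z$. Concavity gives $\E[C^\ph(S)\mid Z]\ge\frac k{|Z|}C^\ph(Z)$, so the loss is at most $\frac{|Z|-k}{k}\E[C^\ph(S)\mid Z]\le\frac{|Z|-k}k\OPT$. Its expectation is at most $\eps\OPT$.
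\end{proof}

It remains to design the schemes. For a random set $X\subseteq[f]$ with means $p_i$ and covariances $\Gamma_{ij}$, write
\[
N:=|X|,\qquad s:=\sum_ip_i,\qquad P:=\sum_ip_i^2,\qquad V:=\sum_i\Big(p_i-\frac sf\Big)^2=P-\frac{s^2}f .
\]
Sums over $i\neq j$ run over ordered pairs. We also put
\[
\Phi(p):=\E\Big[\ph\Big(\sum_{i=1}^f\Ber(p_i)\Big)\Big],\qquad B(s):=\E[\ph(\Bin(f,s/f))],\qquad g(s):=\E[\ph(\Poi(s))],
\]
where the Bernoulli variables are independent. Appendix~\ref{app:gen} lists the properties of these functions.

\begin{lem}\label{lem:der}
Let $\rho$ be a correlation matrix and let $F(t):=\E[\Phi(y_{p_1}(G_1),\dots,y_{p_f}(G_f))]$, where $G_i$ and $G_j$ have correlation $t\rho_{ij}$ for $i\ne j$. Suppose that $s=O(1)$ and that $\|y_p^{(j)}\|_6=O(p)$ for $j=1,2,3$. Then, uniformly in $f$ and $t\in[0,1]$,
\[
|F^{(n)}(t)|=O\Big(\sum_{i\ne j}p_ip_j|\rho_{ij}|^n\Big)\qquad(n=2,3).
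\]
The same holds with $\prod_i(1-y_i)$ in place of $\Phi(y)$.
\end{lem}

\begin{proof}
Apply~\eqref{eq:interp} $n$ times. This gives a sum over $n$-tuples of pairs $e_1,\dots,e_n\subseteq[f]$. Both functions are multilinear, with bounded partial derivatives of orders $2$ to $6$. By H\"older's inequality, each term is therefore
\[
O\Big(|\rho_{e_1}\cdots\rho_{e_n}|\prod_{i\in e_1\cup\dots\cup e_n}p_i\Big).
\]
By the AM--GM inequality and symmetry, we may replace $|\rho_{e_1}\cdots\rho_{e_n}|$ by $|\rho_{e_1}|^n$ in the sum. For fixed $e_1=\{i,j\}$, the products sum over $e_2,\dots,e_n$ to $O(p_ip_j)$, since $s=O(1)$.
\end{proof}

\subsection{Beating the Linear Program for Every \texorpdfstring{$\ph$}{phi}}

\begin{proof}[Proof of Theorem~\ref{th:freq}(a)]
We choose small constants $\eta,t,\omega$ in this order, and then take $f$ large. Implied constants and $c_1,c_2,c_3>0$ depend only on $\ph$. Call $p$ \emph{active} if $\frac1{2f}\le p\le\frac12$. For active $p$ let
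\[
b(p)=\sqrt{t/p},\qquad y_p(z)=p+\sqrt{p/(2f)}\,\sin z\ \in[0,2p],
\]
and otherwise let $b(p)=0$ and $y_p\equiv p$. Take $F$ as in Lemma~\ref{lem:der}, with $\rho_{ij}=\Gamma_{ij}/\sqrt{p_ip_j}$ on active pairs and $0$ on other pairs. Then
\[
\E[\ph(|Z|)]=\Phi(p)+\omega\big(F(t)-F(0)\big)\ge(1-\omega)\Phi(p).
\]
By Proposition~\ref{pr:global}, it suffices to show that the local ratio is $\alpha_{\ph,f}+\Omega(1/f)$.

Let $\mathcal X$ be the finite set of integers at which $g/\ph$ attains its minimum $\alpha_\ph$ (Proposition~\ref{pr:min}). If $s$ is at distance more than $\eta$ from $\mathcal X$, then for some $c(\eta)>0$,
\[
\Phi(p)\ge g(s)\ge(\alpha_\ph+c(\eta))\ph(s)\ge(\alpha_\ph+c(\eta))\E[\ph(N)].
\]
This is enough when $\omega$ is small, because $\alpha_{\ph,f}\to\alpha_\ph$.

Now let $|s-x|\le\eta$ with $x\in\mathcal X$, and put $M:=\E|N-x|\ge|s-x|$. Since $\E[\ph(N)]\le s=O(1)$, an additive gain of $\Omega(1/f)$ over $\alpha_{\ph,f}\E[\ph(N)]$ suffices. By Proposition~\ref{pr:basic}, $B'(x)\to g'(x)$. So the strict inequalities of Proposition~\ref{pr:min} and the concavity of $\ph$ give
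\[
B'(x)(j-x)-\alpha_{\ph,f}\big(\ph(j)-\ph(x)\big)\ge c_1|j-x|\qquad(j\in\mathbb N).
\]
Also $B(x)\ge\alpha_{\ph,f}\ph(x)$, and $B(s)\ge B(x)+B'(x)(s-x)-\eta M/2$ because $B''\ge-1$. Set $j=N$, take expectations, and use Proposition~\ref{pr:hoeff}. We obtain
\begin{equation}\label{eq:slack}
\Phi(p)\ge\alpha_{\ph,f}\E[\ph(N)]+c_2(V+M).
\end{equation}
If $V>\eta^2$, this is again enough for small $\omega$.

Assume $V\le\eta^2$. Then $P\le2\eta^2$ and $p_i\le2\eta$ for all $i$, so $\partial_i\partial_j\Phi(p)=g''(x)+O(\eta)$ by Proposition~\ref{pr:basic}. The inactive $p_i$ sum to at most $\frac12$, and $\E[N(N-1)]\le x(x-1)+2fM$. Therefore
\[
\sum_{i\ne j\text{ active}}\Gamma_{ij}\le\E[N(N-1)]-(s-\tfrac12)^2+P\le-\tfrac14+O(\eta)+2fM,
\]
and $\sum_{i\ne j}|\Gamma_{ij}|\le\E[N(N-1)]+s^2=O(1+fM)$. Since $\E[\cos G]=e^{-1/2}$ and $g''(x)<0$, for small $\eta$ we get
\[
F'(0)=\frac1{4ef}\sum_{i\ne j\text{ active}}\Gamma_{ij}\,\partial_i\partial_j\Phi(p)\ge\frac{c_3}f-O(M).
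\]
To bound $F''$, let $X'$ be an independent copy of $X$. Then
\[
\sum_{i,j}\PP(i,j\in X)^2=\E|X\cap X'|^2\le x\,\E|X\cap X'|+\E\big[|N-x|\,|X'|\big]=xP+sM .
\]
Hence $\sum_{i\ne j}\Gamma_{ij}^2=O(P+M)$, and Lemma~\ref{lem:der} gives $|F''|=O(1/f+V+M)$. For a small constant $t$ it follows that $F(t)-F(0)\ge c_3t/(2f)-O(V+M)$. When $\omega$ is small, the slack in~\eqref{eq:slack} absorbs $\omega\cdot O(V+M)$, and a gain of $\omega c_3t/(2f)$ remains.
\end{proof}

\subsection{An Optimal Scheme for \texorpdfstring{$\ph_\gamma$}{phi-gamma}}

Let $\ph=\ph_\gamma$, and let $\lambda\ge600$ be a large absolute constant. In this subsection $O(\cdot)$ and $o(\cdot)$ refer to $f\to\infty$. They may depend on $\lambda$, but are uniform in $\gamma$ and in the law of $X$.

Put $\Lambda(z):=\exp(\sqrt\lambda z-\lambda/2)$. To truncate it, fix a smooth nondecreasing $\chi$ that equals $z$ for $z\le0$ and is constant for $z\ge1$. Let $z_f:=(\log f)^{3/4}$, and let $\tilde\Lambda(z)$ be the multiple of $\Lambda(z_f+\chi(z-z_f))$ with $\E[\tilde\Lambda(G)]=1$. This function is nondecreasing, and is at most $f^{1/4}$ for large $f$. Since $\PP(G>z_f)$ decays faster than any power of $1/f$,
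\[
\|\tilde\Lambda^{(j)}-\lambda^{j/2}\Lambda\|_6=O(1/f),\qquad H_j:=\E[\tilde\Lambda^{(j)}(G)]=\lambda^{j/2}+O(1/f)\qquad(0\le j\le3).
\]
Define
\begin{gather*}
p_0:=\frac1{f-1},\qquad s_0:=fp_0,\qquad u_0:=(1-p_0)^f,\qquad \beta:=\beta_{\ph,f}(1)=1-\frac{\gamma u_0}{\gamma+(1-\gamma)s_0},\\
\nu:=\frac{1-\gamma}{\gamma+(1-\gamma)s_0},\qquad \mu:=\frac1{(1-p_0)^2}+\frac\nu{1-p_0}.
\end{gather*}
Up to $O(1/f)$, the numbers $u_0,\beta,\nu,\mu$ equal $1/e$, $1-\gamma/e$, $1-\gamma$, $2-\gamma$ respectively.

Call $p$, or an index with mean $p$, \emph{light} if $0<p\le f^{-1/4}$. The scheme is
\[
\omega:=\frac{2\mu}{H_1^2}\le\frac5\lambda,\qquad b(p):=\frac{1-p}{\sqrt p},\quad y_p:=p\,\tilde\Lambda\quad\text{for light }p,
\]
with $b(p)=0$ and $y_p\equiv p$ for other $p$. Theorem~\ref{th:freq}(c) follows from Proposition~\ref{pr:global} and the next statement.

\begin{prop}\label{pr:exact}
If $\lambda$ and then $f$ are large enough, this scheme has local ratio $\beta$.
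\end{prop}

Fix $X$, and let $\rho_{ij}=b(p_i)b(p_j)\Gamma_{ij}$ for $i\ne j$. Let $F(t):=\E\prod_i(1-y_{p_i}(G_i))$ with correlations $t\rho_{ij}$. Put
\[
\kappa:=\PP(X=\emptyset),\quad \delta:=\E(N-1)_+=s-1+\kappa,\quad d:=s-s_0,\quad U:=\PP(Z=\emptyset)=(1-\omega)F(0)+\omega F(1).
\]
Since $\E|Z|=s$, we have $\E[\ph(|Z|)]-\beta\,\E[\ph(N)]=\gamma\,\mathcal G$, where
\begin{equation}\label{eq:gap}
\mathcal G:=1-\beta(1-\kappa)+\nu u_0s-U=u_0(1+\nu d)+\beta\kappa-U .
\end{equation}
We must show that $\mathcal G\ge0$. The first lemma confines any counterexample to a small neighbourhood of the extremal parameters.

\begin{lem}\label{lem:far}
If $\mathcal G<0$, then $\kappa+(s-1)^2+P=O(1/f)$.
\end{lem}

\begin{proof}
We have $1-U\ge(1-\omega)(1-e^{-s})$ and $1-\kappa\le\min\{s,1\}$. Hence
\[
\mathcal G\ge(1-\omega)(1-e^{-s})-\big(1-e^{-1}+O(1/f)\big)\min\{s,1\}.
\]
The function $(1-e^{-s})/\min\{s,1\}$ strictly decreases on $(0,1]$ and strictly increases afterwards. So for large $\lambda$ we have $\mathcal G\ge0$ unless $|s-1|\le\frac1{30}$, which we now assume.

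We next bound $F(1)$. Let $K:=\|\tilde\Lambda'\|_2^2=\Theta(1)$, and let $X^\circ$ be the set of light indices in $X$. Call an outcome of $X$ \emph{big} if $\sum_{i\in X^\circ}p_i>1/K$, and \emph{small} otherwise. Split the expectation defining $\delta$ accordingly, as $\delta=\delta_{\rm big}+\delta_{\rm small}$. Let $(W_i)$ be centered jointly Gaussian variables with
\[
\E[W_iW_j]=\frac{\PP(i,j\in X,\ X\text{ big})}{\sqrt{p_ip_j}}\qquad\text{for light $i,j$, including $i=j$,}
\]
and $W_i=0$ for other $i$. This is a Gram matrix, and $v_i:=\E[W_i^2]\le1$. Add independent Gaussian noise to each $W_i$ to obtain standard Gaussians $G_i^*$, and set $F^*:=\E\prod_i(1-y_{p_i}(G_i^*))$.

\emph{Small outcomes.} For light $i\ne j$ we have $\rho_{ij}\le\PP(i,j\in X)/\sqrt{p_ip_j}$. So $\rho_{ij}$ exceeds $\E[G_i^*G_j^*]$ by at most $\PP(i,j\in X,\ X\text{ small})/\sqrt{p_ip_j}$. For our product, the expectations on the right of~\eqref{eq:interp} lie in $[0,Kp_ip_j]$. Using $\sqrt{p_ip_j}\le(p_i+p_j)/2$, we get
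\begin{equation}\label{eq:small}
F(1)-F^*\le\frac K2\,\E\Big[\one_{\rm small}\sum_{i\ne j\in X^\circ}\sqrt{p_ip_j}\Big]\le\frac{\delta_{\rm small}}2\le\frac{\lambda\,\delta_{\rm small}}{2es}.
\end{equation}

\emph{Big outcomes.} Given $(W_i)$, the factors in $F^*$ are independent. From $1-y\le e^{-y}$ and $\|\tilde\Lambda-\Lambda\|_1=O(1/f)$,
\[
F^*\le\E\exp\Big(-\sum_ip_ie^{\sqrt\lambda W_i-\lambda v_i/2}\Big)+O(1/f).
\]
By Jensen's inequality the inner sum is at least $se^{W-\tau/2}$, where $W:=\frac{\sqrt\lambda}s\sum_ip_iW_i$ and $\tau:=\frac\lambda s\sum_ip_iv_i$. Also $\E[W^2]\le\tau$. So Proposition~\ref{pr:logn} gives
\begin{equation}\label{eq:big}
F^*\le e^{-s}+\frac\tau{2e}+3(s-1)^2+O(1/f).
\end{equation}
Here $\sum_ip_iv_i=\E[|X^\circ|\one_{\rm big}]\le\delta_{\rm big}+\PP(X\text{ big})$. Let $P^\circ\le sf^{-1/4}$ be the sum of $p_i^2$ over light $i$. By Cauchy--Schwarz, a big outcome has $N\ge1/(K^2P^\circ)\ge2$. Therefore
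\[
\PP(X\text{ big})\le2K^2P^\circ\delta\le K^2\sqrt{P^\circ}\,(\delta^2+P)=o(\delta^2+P).
\]
Adding~\eqref{eq:small} and~\eqref{eq:big} yields
\[
F(1)\le e^{-s}+\frac{\lambda\delta}{2es}+3(s-1)^2+o(\delta^2+P)+O(1/f).
\]

\emph{Conclusion.} We also have $F(0)\le e^{-s-P/2}\le e^{-s}-P/8$, since $P\le s\le\frac{31}{30}$. Recall that $\omega\le\frac1{120}$ and $\omega\lambda/2=2-\gamma+O(1/f)$. Substitute the two bounds and $\delta=s-1+\kappa$ in~\eqref{eq:gap}:
\begin{align*}
\mathcal G\ge{}&\frac{(1-\gamma)(s-1)^2}{es}+\Big(\frac1{es}-e^{-s}\Big)+\kappa\Big(1-\frac\gamma e-\frac{2-\gamma}{es}\Big)\\
&+\frac P{10}-\frac{(s-1)^2}{40}-o(\delta^2+P)-O(1/f).
\end{align*}
For $|s-1|\le\frac1{30}$, the second term equals $e^{-s}(e^{s-1}-s)/s\ge(s-1)^2/8$, and the coefficient of $\kappa$ is at least $\frac15$. Since $\delta^2\le2(s-1)^2+2\kappa$, we obtain $\mathcal G\ge\frac1{20}(\kappa+(s-1)^2+P)-O(1/f)$.
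\end{proof}

From now on assume the conclusion of Lemma~\ref{lem:far}. Then $\delta$, $|d|$ and $\max_ip_i$ are $O(f^{-1/2})$. In particular every nonzero $p_i$ is light. Put $q_i:=\sqrt{p_i}$ and
\[
D:=s\delta-\E\sum_{i\ne j\in X}q_iq_j,\qquad a:=\frac{\E[N\one_{N\ge2}]}s-\frac sf,\qquad Q:=a^2+D+V .
\]
Since $\E[N\one_{N\ge2}]\le2\delta$, we have $a=o(1)$. The quantities $D$ and $V$ will appear as gains at first order. The next lemma shows that the correlations are all equal to $a$, up to a smaller error.

\begin{lem}\label{lem:stab}
We have $0\le D=o(1)$ and $\sum_{i\ne j}p_ip_j(\rho_{ij}-a)^2=o(Q)$.
\end{lem}

\begin{proof}
Let $\xi$ be the indicator vector of $X$, and let $Y:=Ns-\langle\xi,q\rangle^2$. By Cauchy--Schwarz, $Y\ge N(s-\langle\xi,p\rangle)\ge0$. Hence
\[
s\delta\ge D=\E\big[\one_{N\ge2}\big(Y-(s-\langle\xi,p\rangle)\big)\big]\ge\tfrac12\E[\one_{N\ge2}Y]\ge0 .
\]
Off the diagonal, $\Gamma-a\,qq^\top$ agrees with
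\[
\E\Big[\one_{N\ge2}\Big(\xi\xi^\top-\frac Nsqq^\top\Big)\Big]-\Big(pp^\top-\frac sfqq^\top\Big).
\]
We bound both terms in Frobenius norm. Expanding gives $\|\xi\xi^\top-\frac Nsqq^\top\|^2=2NY/s$. By the triangle inequality and Cauchy--Schwarz, the first term has squared norm at most
\[
\frac2s\,\E[N\one_{N\ge2}]\,\E[Y\one_{N\ge2}]\le\frac{8\delta D}s=o(D).
\]
For the second term, let $\bar q:=\sqrt{s/f}\,q$. Then $\|\bar q\|^2\le\|p\|^2=P$ and $\|p-\bar q\|^2=\sum_ip_i(\sqrt{p_i}-\sqrt{s/f})^2\le V$. So its squared norm is at most $4PV=o(V)$. Finally, $q_iq_j\rho_{ij}=(1-p_i)(1-p_j)\Gamma_{ij}$, and the factor $(1-p_i)(1-p_j)=1-o(1)$ adds an error $o(a^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:exact}]
We expand $F$ at $0$, where the Gaussians are independent. Note that $F(0)=\prod_i(1-p_i)=\Theta(1)$, and let $r_i:=p_i/(1-p_i)$. By~\eqref{eq:interp},
\[
\frac{F'(0)}{F(0)}=\frac{H_1^2}2A,\qquad A:=\sum_{i\ne j}r_ir_j\rho_{ij}=\sum_{i\ne j}q_iq_j\Gamma_{ij}.
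\]
Apply~\eqref{eq:interp} twice, and separate equal, intersecting and disjoint pairs. With all sums over tuples of distinct indices,
\[
\frac{F''(0)}{F(0)}=\frac{H_2^2}2\sum_{i,j}r_ir_j\rho_{ij}^2-H_2H_1^2\sum_{i,j,l}r_ir_jr_l\rho_{ij}\rho_{il}+\frac{H_1^4}4\sum_{i,j,l,n}r_ir_jr_lr_n\rho_{ij}\rho_{ln}.
\]
In each sum the products of the $r$'s add up to $1+o(1)$, because $\sum_ir_i\to1$ and $\sum_ir_i^2\to0$. By Lemma~\ref{lem:stab} and Cauchy--Schwarz, each of the three sums is $a^2+o(Q)$. In the same way,
\begin{equation}\label{eq:Aa}
A=a+o(\sqrt Q).
\end{equation}
Thus $F''(0)/F(0)=(\frac12-1+\frac14)\lambda^2a^2+o(Q)$. Next, $|\rho_{ij}|^3\le4|a|^3+8(\rho_{ij}-a)^2$, so Lemmas~\ref{lem:der} and~\ref{lem:stab} give $|F'''|=o(Q)$ on $[0,1]$. Since $\omega H_1^2/2=\mu$ and $\omega\lambda^2/8\ge\lambda/5$, Taylor's formula yields
\begin{equation}\label{eq:taylor}
U\le F(0)\Big(1+\mu A-\frac\lambda5a^2+o(Q)\Big).
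\end{equation}

We now compute $A$ more precisely. By the definition of $D$,
\[
A=s\delta-D-\Big(\sum_ip_i^{3/2}\Big)^2+\sum_ip_i^3 .
\]
Convexity and Cauchy--Schwarz give $s^3/f\le(\sum_ip_i^{3/2})^2\le sP=s^3/f+sV$. Moreover,
\[
\sum_ip_i^3=\frac{s^3}{f^2}+\sum_i\Big(p_i-\frac sf\Big)^2\Big(p_i+\frac{2s}f\Big)=\frac{s^3}{f^2}+o(V).
\]
So for some $D'\in[0,sV]$,
\begin{equation}\label{eq:A}
A=\psi(s)+s\kappa-D-D'+o(V),\qquad \psi(s):=s(s-1)-\frac{f-1}{f^2}s^3 .
\end{equation}
One checks that $\psi(s_0)=0$, that $\psi'(s_0)=1-p_0$, and that $0\le\psi''\le2$ near $1$. Hence $0\le\psi(s)-(1-p_0)d\le d^2$. Since $d,\kappa,D,V$ are $o(1)$, comparing~\eqref{eq:Aa} with~\eqref{eq:A} gives $d=a+o(\sqrt{Q+\kappa})$, and so
\begin{equation}\label{eq:da}
d^2=a^2+o(Q+\kappa).
\end{equation}

The function $\log(1-p)$ has second derivative at most $-1$. Expanding it at $p_0$ and summing over $i$ gives
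\[
\log F(0)\le\log u_0-\frac d{1-p_0}-\frac V2 .
\]
The number $\mu$ was chosen so that $\mu(1-p_0)-\frac1{1-p_0}=\nu$. Therefore~\eqref{eq:taylor} and~\eqref{eq:A} imply
\[
\log\frac U{u_0}\le\nu d+\mu d^2+\mu s\kappa-\mu D-\frac V2-\frac\lambda5a^2+o(Q).
\]
On the other hand, $\log(1+z)\ge z-z^2$ for small $z$, so
\[
\log\Big(1+\nu d+\frac{\beta\kappa}{u_0}\Big)\ge\nu d+\frac{\beta\kappa}{u_0}-2d^2-o(\kappa).
\]
Subtract the first of these inequalities from the second. Use~\eqref{eq:da}, $1\le\mu\le3$, and $\beta/u_0-\mu s=e-2+o(1)$. The difference of the two logarithms is at least
\[
(e-2)\kappa+D+\frac V2+\Big(\frac\lambda5-5\Big)a^2-o(Q+\kappa),
\]
which is nonnegative for large $f$. By~\eqref{eq:gap}, this means $\mathcal G\ge0$.
\end{proof}

\section{Hardness of Approximation for \texorpdfstring{\MC}{phi-MaxCoverage}}\label{sec:hard}

The proof of Theorem~\ref{th:all} starts from the same problem as~\cite{DMMS,BFF}.

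\begin{defi}[$h$-\textsc{AryLabelCover}]
An instance is a regular $h$-uniform hypergraph $(V,E)$ with maps $\pi_{e,v}:[L]\to[R]$ for $v\in e\in E$. A labeling $\sigma:V\to[L]$ \emph{strongly satisfies} $e$ if the $h$ values $\pi_{e,v}(\sigma(v))$, $v\in e$, are all equal. It \emph{weakly satisfies} $e$ if two of them are equal.
\end{defi}

\begin{prop}[\cite{Feige,DMMS}; see {\cite[Section 3]{BFF}}]\label{pr:lc}
For all $h\ge2$ and $\delta>0$, and every sufficiently large constant $R$, it is NP-hard to distinguish between the following cases.
\begin{description}
\item[YES:] Some labeling strongly satisfies every edge.
\item[NO:] Every labeling weakly satisfies at most a $\delta$ fraction of the edges.
\end{description}
\end{prop}

\subsection{The Reduction}

We prove Theorem~\ref{th:all}. Let $\eps\in(0,1)$, and let $x\in\mathbb N^*$ attain $\alpha_\ph$. Write
\[
\ph(j)=w_\infty j+\ph^\circ(j),\qquad w_\infty:=\lim_{j\to\infty}\big(\ph(j+1)-\ph(j)\big).
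\]
Then $0\le\ph^\circ(j)=o(j)$, so there is $K\ge1$ with $\ph^\circ(j)\le K+\frac\eps{4x}j$ for all $j$. A linear term that all solutions collect equally also appears in the oracle lower bound of~\cite{SVW}. Choose
\[
h:=\lceil4x^2/\eps\rceil,\qquad M:=4Kh/\eps,\qquad \delta:=\eps/(4KM^2).
\]

We use a product partitioning system in the style of Feige~\cite{Feige}. Let $\mathcal J$ be the set of tuples $J=(J_1,\dots,J_R)$ of $x$-subsets of $[h]$; its size is a constant. Given an instance from Proposition~\ref{pr:lc}, take the universe $E\times\mathcal J$ with unit weights, and let $k=|V|$. There is one set $T_{v,b}$ for each $v\in V$ and $b\in[L]$. For $e=(v_1,\dots,v_h)$,
\[
(e,J)\in T_{v,b}\iff v=v_j\text{ for some }j\in J_{\pi_{e,v}(b)} ,
\]
where the condition is false if $v\notin e$. We divide all objective values by $|E||\mathcal J|$.

\subsubsection{Completeness}
Let $\sigma$ strongly satisfy every edge, and select the sets $T_{v,\sigma(v)}$. If $r$ is the common projected label on $e$, then $(e,J)$ is covered exactly $|J_r|=x$ times. The value is $\ph(x)$.

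\subsubsection{Soundness}
Consider a NO instance and any $k$ sets. Let $L(v)$ be the set of $b$ such that $T_{v,b}$ is selected, and let $n_e:=\sum_{v\in e}|L(v)|$. By regularity, $n_e$ has average $h$. Let $N_e$ be the number of selected sets containing $(e,J)$, for uniformly random $J$. Then $\E[N_e]=n_ex/h$.

Put $\Psi(n):=\E[\ph(\Bin(n,x/h))]$. With $\Delta\ph(j):=\ph(j+1)-\ph(j)$, its increments are $\frac xh\E[\Delta\ph(\Bin(n,x/h))]$. They are nonincreasing, so $\Psi$ is concave. Since $\Psi(n_e)\ge w_\infty\E[N_e]$, \emph{every} edge satisfies
\begin{equation}\label{eq:any}
\E[\ph(N_e)]=w_\infty\E[N_e]+\E[\ph^\circ(N_e)]\le\Psi(n_e)+K+\frac{\eps n_e}{4h}.
\end{equation}
This bound replaces the use of sublinearity in~\cite{BFF}.

Call $e$ \emph{consistent} if the sets $\pi_{e,v}(L(v))$, $v\in e$, are not pairwise disjoint. If $e$ is not consistent, each $r\in[R]$ is used by at most one vertex of $e$. Then $N_e=\sum_rm_r\xi_r$, with independent $\xi_r\sim\Ber(x/h)$ and nonnegative integers $m_r$ of sum $n_e$. For independent copies $\xi^1,\dots,\xi^m$ of $\xi_r$ and $z\ge0$, concavity gives $\frac1m\sum_i\ph(z+m\xi^i)\le\ph(z+\sum_i\xi^i)$. So replacing each $m_r\xi_r$ by a sum of $m_r$ independent copies does not decrease the expectation of $\ph$. Hence
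\begin{equation}\label{eq:incons}
\E[\ph(N_e)]\le\Psi(n_e)\qquad\text{if $e$ is not consistent.}
\end{equation}

Label each $v$ by a uniformly random member of $L(v)$, or arbitrarily if $L(v)$ is empty. A consistent edge with $n_e\le M$ is weakly satisfied with probability at least $M^{-2}$. By Markov's inequality, at most an $h/M$ fraction of edges have $n_e>M$. So the fraction of consistent edges is at most $M^2\delta+h/M=\eps/(2K)$.

Average~\eqref{eq:any} and~\eqref{eq:incons} over the edges. By the concavity of $\Psi$ and by Proposition~\ref{pr:basic}, the value is at most
\[
\Psi(h)+\frac\eps2+\frac\eps4\le g(x)+\frac{x^2}h+\frac{3\eps}4\le(\alpha_\ph+\eps)\ph(x).
\]
Together with completeness, this proves Theorem~\ref{th:all}.\qed

\subsection{Further Hardness under Gap-ETH}
Under Gap-ETH, the problem of Proposition~\ref{pr:lc} cannot be solved in time $T(|V|)\cdot N^{o(|V|)}$ on inputs of size $N$, for any function $T$ (\cite{Man20}; see~\cite[Section 3.3]{BFF}). Our reduction is polynomial and has $k=|V|$. So under Gap-ETH, for every nonlinear $\ph$, no algorithm running in time $T(k)\cdot(n+m)^{o(k)}$ exceeds the ratio $\alpha_\ph+\eps$.

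\subsection{Hardness for Bounded Frequency}

A unique game is a biregular bipartite graph $(U,V,E)$ with permutations $\pi_{u,v}$ of $[R]$. A labeling $\sigma$ satisfies the edge $(u,v)$ if $\sigma(u)=\pi_{u,v}(\sigma(v))$. The Unique Games Conjecture~\cite{Khot,KR} states that for each $\delta>0$ there is an $R$ for which it is NP-hard to distinguish between two cases: some labeling satisfies a $1-\delta$ fraction of the edges, or every labeling satisfies at most a $\delta$ fraction. We may assume $R\ge1/\delta$.

For $A:\Omega^R\to[0,1]$, let $\mathrm{Inf}_r^{\le d}(A)$ be the degree-$d$ influence of coordinate $r$ under the uniform measure. It is convex in $A$ and at most $1$, and its sum over $r$ is at most $d$.

\begin{prop}[\cite{Mossel,AM}]\label{pr:mossel}
Let $\mathcal D$ be a pairwise independent distribution on a finite product $\Omega^f$, with uniform marginals and full support. For every $\eta>0$ there are $d,\tau>0$ with the following property. Let $z^1,\dots,z^f\in\Omega^R$ have independent columns $(z^1_r,\dots,z^f_r)\sim\mathcal D$. If $A_1,\dots,A_f:\Omega^R\to[0,1]$ have all degree-$d$ influences at most $\tau$, then $|\E\prod_iA_i(z^i)-\prod_i\E A_i|\le\eta$.
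\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:freq}(b)]
Fix $1\le x\le f-2$. Let $X$ be all of $[f]$ with probability $\theta$, and a uniformly random $x$-subset otherwise. With $p:=x/(f-1)$,
\[
\PP(i\notin X)=(1-\theta)\frac{f-x}f=1-p,\qquad \PP(i,j\notin X)=(1-p)\frac{f-1-x}{f-1}=(1-p)^2 .
\]
So the events $i\in X$ are pairwise independent. Let $\Omega=[f-1]$. Given $X$, choose each $z_i$ independently, uniformly in $[x]$ if $i\in X$ and uniformly in $\Omega\setminus[x]$ otherwise. With a small probability $\eta$, replace $z$ by a uniform point of $\Omega^f$. The resulting law $\mathcal D$ satisfies the hypotheses of Proposition~\ref{pr:mossel}. Take $d,\tau$ from that proposition, and then take $\delta$ small.

Given a unique game, create one set for each pair in $V\times\Omega^R$, and let $k$ be a $p$ fraction of their number. Sample $u\in U$, independent neighbours $v_1,\dots,v_f$ of $u$, and $z^1,\dots,z^f$ with independent columns from $\mathcal D$. Each outcome is an element, weighted by its probability. It belongs to the sets $(v_i,z^i\circ\pi_{u,v_i})$ for $i\in[f]$, so the instance has frequency $f$.

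\emph{Completeness.} Select the $k$ pairs $(v,z)$ with $z_{\sigma(v)}\le x$. Except with probability $f\delta+f^22^{-R}$, all edges $(u,v_i)$ are satisfied and the $f$ sets are distinct; here we use that any two $z^i$ are independent and uniform. In that case the element is covered $|\{i:z^i_{\sigma(u)}\le x\}|$ times. So the value is at least $(1-\theta)\ph(x)+\theta\ph(f)-O_f(\eta)$.

\emph{Soundness.} Let $A_v:\Omega^R\to\{0,1\}$ indicate the selected sets, and put $A_u(z):=\E_{v\sim u}A_v(z\circ\pi_{u,v})$. Since $\ph$ is nondecreasing and the $v_i$ are independent given $u$, the value is at most $\E\,\Phi(A_u(z^1),\dots,A_u(z^f))$.

Call $u$ \emph{influential} if $\mathrm{Inf}^{\le d}_r(A_u)>\tau$ for some $r$, and label it by such an $r$. By convexity, at least a $\tau/2$ fraction of its neighbours $v$ have degree-$d$ influence at least $\tau/2$ at $\pi_{u,v}^{-1}(r)$. Label each $v$ by a random one of its at most $2d/\tau$ coordinates with such influence. In expectation this satisfies at least a $\tau^2/(4d)$ fraction of the edges at each influential $u$. So the fraction of influential vertices is at most $4d\delta/\tau^2\le\eta$.

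For every other $u$, apply Proposition~\ref{pr:mossel} to each monomial of $\Phi$. This bounds the value by $\E_u[B(f\,\E A_u)]+O_f(\eta)$. The function $B$ is concave, and $\E A_u$ has average $p$ by regularity. So the value is at most $B(fp)+O_f(\eta)$.

As $\eta\to0$, the ratio of the two bounds tends to $\beta_{\ph,f}(x)$. Finally, if $x$ attains $\alpha_\ph$, then Proposition~\ref{pr:basic} gives $\beta_{\ph,f}(x)\le B(fp)/\ph(x)=\alpha_\ph+O(1/f)$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Multiwinner Elections}
A Thiele rule with weights $1=w_1\ge w_2\ge\dots\ge0$ is \MC{} with $\ph(j)=w_1+\dots+w_j$. The hardness results of~\cite{DMMS,BFF} need $w_j\to0$. Theorem~\ref{th:all} shows that $\alpha_\ph$ is the threshold for every such rule. If ballots list at most $f$ candidates and $f$ is large, Theorem~\ref{th:freq} improves on the linear program for every rule with nonconstant weights. It gives the optimal ratio for the Chamberlin--Courant rule $(1,0,0,\dots)$ and for the rules $(1,1-\gamma,1-\gamma,\dots)$.

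\subsection{Resource Allocation in Multiagent Systems}
In $\ph$-\textsc{Resource Allocation}, each of $k$ agents picks one set from its own family, and the objective is again $C^\ph$. An $\alpha_\ph$-approximation is given in~\cite{BFF}. In the reduction for Theorem~\ref{th:all}, give agent $v$ the family $\{T_{v,b}\}_{b\in[L]}$. The solution used for completeness remains feasible, and soundness holds for every choice of $k$ sets. So it is NP-hard to exceed $\alpha_\ph+\eps$ for this problem too, for every nonlinear $\ph$.

\section*{Conclusion}
The Poisson concavity ratio is the approximation threshold of \MC{} for every normalized nondecreasing concave $\ph$. Under the Unique Games Conjecture, bounding the frequency by $f$ raises the threshold by $\Theta(1/f)$ for nonlinear $\ph$, and for $\ph_\gamma$ and large $f$ the new threshold is exactly $\beta_{\ph,f}(1)$.

For other $\ph$, including proportional approval voting, we have not determined the coefficient of $1/f$. We also do not know the least $f$ from which $1-(1-\frac1{f-1})^f$ is the threshold for maximum coverage, or whether Theorem~\ref{th:freq} extends to matroid constraints. The question in~\cite{BFF} about combinatorial algorithms is not addressed here.

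\appendix

\section{General properties}\label{app:gen}

We use the notation $\Phi,B,g,s,P,V$ of Section~\ref{sec:algo} for an arbitrary $p\in[0,1]^f$, and write $\Delta$ for the forward difference. We quote two facts from~\cite[Section 2 and Appendix A]{BFF}: $\Phi(p)\ge g(s)$, and $g(s)/\ph(s)\to1$ both as $s\to0$ and as $s\to\infty$.

\begin{prop}\label{pr:basic}
For nonempty $I\subseteq[f]$ we have $|\partial_I\Phi|\le2^{|I|}$, and $|g^{(n)}|\le2^n$ for $n\ge1$. Both $\partial_i\partial_j\Phi$ and $B''$ take values in $[-1,0]$. For $0\le|I|\le2$,
\[
\big|\partial_I\Phi(p)-g^{(|I|)}(s)\big|\le P+\sum_{i\in I}p_i .
\]
In particular, $\alpha_\ph\le\alpha_{\ph,f}\le\alpha_\ph+O(1/f)$.
\end{prop}

\begin{proof}
Differentiation gives
\[
\partial_I\Phi(p)=\E\Big[\Delta^{|I|}\ph\Big(\sum_{i\notin I}\Ber(p_i)\Big)\Big],\qquad g^{(n)}(s)=\E[\Delta^n\ph(\Poi(s))].
\]
We have $\Delta\ph\in[0,1]$, $\Delta^2\ph\in[-1,0]$ and $B(s)=\Phi(s/f,\dots,s/f)$. This proves the first two sentences, and shows that $\ph$, $\Delta\ph$ and $\Delta^2\ph$ are $1$-Lipschitz. Couple $\Ber(p_i)$ with $\Poi(p_i)$ so that the former is $1$ whenever the latter is positive. Their expected distance is then $2(e^{-p_i}-1+p_i)\le p_i^2$, and the inequality follows. For the last claim, use $B\ge g$ and $B(x)\le g(x)+x^2/f$.
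\end{proof}

\begin{prop}\label{pr:min}
Let $\ph$ be nonlinear. Then $g''<0$ on $(0,\infty)$. The minimum of $g/\ph$ on $(0,\infty)$ is $\alpha_\ph$, and it is attained on a finite set $\mathcal X$ of integers. Outside any neighbourhood of $\mathcal X$, the function $g/\ph$ is bounded away from $\alpha_\ph$. Every $x\in\mathcal X$ satisfies
\[
\alpha_\ph\,\Delta\ph(x)<g'(x)<\alpha_\ph\,\Delta\ph(x-1).
\]
\end{prop}

\begin{proof}
Some value of $\Delta^2\ph$ is negative, so $g''<0$ and $\alpha_\ph\le g(1)<g'(0)=1$. The function $g-\alpha_\ph\ph$ is nonnegative at the integers and strictly concave between consecutive ones. So it is positive at all other points. As $g/\ph$ is continuous and tends to $1$ at $0$ and at $\infty$, the claims on $\mathcal X$ follow. Finally, $g'(x)>g(x+1)-g(x)\ge\alpha_\ph\Delta\ph(x)$ and $g'(x)<g(x)-g(x-1)\le\alpha_\ph\Delta\ph(x-1)$.
\end{proof}

The next statement is Hoeffding's inequality~\cite{Hoeff} with a stability term.

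\begin{prop}\label{pr:hoeff}
We have $\Phi(p)\ge B(s)\ge\alpha_{\ph,f}\ph(s)$. If $\ph$ is nonlinear, $s$ lies in a fixed compact subset of $(0,\infty)$ and $f$ is large, then $\Phi(p)\ge B(s)+\Omega(V)$.
\end{prop}

\begin{proof}
The inequality $B\ge\alpha_{\ph,f}\ph$ holds at the integers, and hence on $[0,f]$ because $B$ is concave. Put $z_i:=p_i-s/f$ and $p_i(t):=s/f+tz_i$. Since $\Phi$ is symmetric and multilinear, $\partial_i\Phi(y)-\partial_j\Phi(y)=(y_j-y_i)\partial_i\partial_j\Phi(y)$. As $\sum_iz_i=0$,
\[
\frac d{dt}\Phi(p(t))=\frac1f\sum_{i<j}(z_i-z_j)(\partial_i\Phi-\partial_j\Phi)(p(t))=\frac tf\sum_{i<j}(z_i-z_j)^2\,|\partial_i\partial_j\Phi(p(t))|\ge0 .
\]
This gives $\Phi(p)\ge B(s)$. Next, $\sum_ip_i(t)^2\le s^2/f+t^2s$ and $p_i(t)\le s/f+t$. So for $t$ below a small constant and $f$ large, Proposition~\ref{pr:basic} gives $|\partial_i\partial_j\Phi(p(t))|\ge|g''(s)|/2$. Integrate over these $t$, using $\frac1f\sum_{i<j}(z_i-z_j)^2=V$.
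\end{proof}

\section{A lognormal estimate}

\begin{prop}\label{pr:logn}
If $|s-1|\le\frac1{30}$ and $0\le v\le\tau$, then
\[
\E\exp\big(-se^{\sqrt vG-\tau/2}\big)\le e^{-s}+\frac\tau{2e}+3(s-1)^2 .
\]
\end{prop}

\begin{proof}
With $Y:=se^{\sqrt vG-\tau/2}$, the derivative of the left side in $\tau$ is $\frac12\E[Ye^{-Y}]\le\frac1{2e}$. So we may take $\tau=v$, and we call the left side $I(v)$. Gaussian integration by parts, followed by a shift of the mean, gives
\[
I'(v)=\frac12\E[Y^2e^{-Y}]=\frac s{2e}\,\E\exp\big(-(e^\zeta-1-\zeta)\big),\qquad \zeta:=\log s+\frac v2+\sqrt vG .
\]
Since $e^\zeta-1-\zeta\ge\min\{\zeta^2,1\}/e$, the exponential is at most $1-\min\{\zeta^2,1\}/4$. Whatever the mean of $\zeta$, we have $|\zeta|\ge\sqrt v$ with probability at least $\PP(G\ge1)>\frac17$. Hence
\[
I'(v)\le\frac s{2e}\Big(1-\frac{\min\{v,1\}}{28}\Big)\le\frac1{2e}\Big(1+|s-1|-\frac{\min\{v,1\}}{28}\Big).
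\]
As $|s-1|<\frac1{28}$, the positive part of $|s-1|-\min\{v,1\}/28$ has integral $14(s-1)^2$ over $v\ge0$. The claim follows from $I(0)=e^{-s}$ and $7/e<3$.
\end{proof}

\end{document}
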